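\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\def\Gk{\mathscr{G}}
\def\mG{\mathbf{G}}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\bZ{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\meas{\operatorname{meas}}

\begin{document}

\title[Mean convergence of the Bernstein decomposition]{Mean convergence of the Bernstein decomposition\\ of a reductive $p$-adic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernstein projectors of a reductive $p$-adic group $\Gk$ expand a function on $\Gk$ in an analogue of a Fourier series. We solve the mean convergence problem for this series in characteristic zero: some arrangement of it converges in $L^q(\Gk)$ if and only if $q=2$ or $\Gk$ is compact modulo its center. We deduce this from a rigidity theorem for all bi-invariant operators on $L^q$, $q\ne2$. As applications, we show that the projections onto the cuspidal and discrete spectra of a noncompact semisimple group are bounded only on $L^2$, and that for split groups the expansion by depth can diverge almost everywhere on an open subgroup when $q<2$.
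\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite extension of $\Qp$, let $\mG$ be a connected reductive $k$-group, and put $\Gk=\mG(k)$. By [BD], the smooth dual of $\Gk$ is a countable union of components, and each finite set $\Sigma$ of components has a projector $P_\Sigma$. This is an invariant distribution. Convolution with it preserves $C_c^\infty(\Gk)$ and is an orthogonal projection on $L^2(\Gk)$. The functions $P_\Sigma\star f$ are the partial sums of the spectral expansion of $f$. For $f\in L^2(\Gk)$ they converge to $f$ as $\Sigma$ exhausts the components.

Much is known about the kernels. Moy--Tadi\'c [MT] proved that $P_\Sigma$ is a locally integrable function. When $\Sigma$ consists of the components of depth at most $r$, in the sense of Moy--Prasad [MP], Bezrukavnikov--Kazhdan--Varshavsky [BKV] wrote the projector $P_{\le r}$ as an alternating sum, over the building, of averaging operators. Each of these operators has norm one on every $L^q$.

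The mean convergence problem asks for which $q\in[1,\infty)$ there is a sequence of finite sets $\Sigma_i$ with
\begin{equation}\label{mean}
\|P_{\Sigma_i}\star f-f\|_q\longrightarrow0\qquad\text{for all }f\in L^q(\Gk).
\end{equation}
For the circle, M.~Riesz proved convergence when $1<q<\infty$. Fefferman [F] showed that spherical sums in two or more variables converge only for $q=2$, and Stanton--Tomas [ST] did the same for polyhedral sums on compact simple Lie groups. The basic non-archimedean examples behave like the circle: on a $p$-adic torus or a profinite group, averages over normal open subgroups are partial sums, and they converge for all $q<\infty$. We know of no earlier answer for a $p$-adic group of positive semisimple rank.

We answer the question for all $\Gk$ and all arrangements of the series. Theorem \ref{mainthm} says:
\begin{quote}
\emph{A sequence satisfying \eqref{mean} exists if and only if $q=2$ or $\Gk$ is compact modulo its center.}
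\end{quote}

The obstruction is not particular to projectors. To describe it, suppose $\mG$ is adjoint without anisotropic factors, and let $K_n$ be a chain of principal congruence subgroups. If $\mu$ is the Plancherel measure, then
\[
d\mu_n(\pi)=\meas(K_n)\,\dim(\pi^{K_n})\,d\mu(\pi)
\]
is a probability measure. A bounded bi-invariant operator $T$ on $L^2(\Gk)$ is given by a function $\widehat T$ on the tempered dual. Theorem \ref{rigid} says that for $q\neq2$
\begin{equation}\label{variance}
\operatorname{Var}_{\mu_n}(\widehat T)^{1/2}\ \le\ \varepsilon_n\max(\|T\|_2,\|T\|_q),
\end{equation}
where $\varepsilon_n\to0$ and $\varepsilon_n$ does not depend on $T$. It follows that a part of the spectrum which splits off in $L^q$ has density $0$ or $1$. We show that neither the cuspidal nor the discrete spectrum has such a density, so neither splits off (Theorem \ref{cusp}). For split groups we also obtain pointwise divergence of $P_{\le r}\star f$ when $q<2$ (Theorem \ref{pointwise}).

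Three of our tools are adapted from earlier work. Testing a multiplier on a Kakeya set is due to Fefferman [F], and Kenig--Tomas [KT] applied it to real multipliers with a noncompact symmetry group. Rescaling a spectral projector to obtain a Fourier multiplier is the transplantation method, see [KST]. Our Kakeya set is the random one of Caruso [C].

The paper is arranged as follows. Section \ref{sec-par} shows that an $L^q$ multiplier on $\Qp^2$ which is constant along a family of parabolas is constant. Section \ref{sec-lie} deduces the same for invariant multipliers on a semisimple Lie algebra with isotropic factors. Section \ref{sec-key} transfers this to the group. Section \ref{sec-main} proves \eqref{variance} and the main theorem. Sections \ref{sec-cusp} and \ref{sec-split} contain the two applications.

\section{Multipliers which are constant on parabolas}\label{sec-par}

\subsection{Notation and preliminaries}
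If $T$ is an operator defined on test functions, $\|T\|_q\in[0,\infty]$ is the supremum of $\|Tf\|_q/\|f\|_q$. Fix a character $\psi$ of $\Qp$ with kernel $\Zp$. Let $V$ be a finite dimensional $\Qp$-vector space, identified with its dual by a nondegenerate symmetric form. For $m\in L^\infty(V)$, let $T_m$ be the operator which multiplies the Fourier transform by $m$, and set $\|m\|_{M_q}:=\|T_m\|_q$. We call $m$ an \emph{$L^q$ multiplier} if this is finite.

The norm is unchanged by invertible affine substitutions, so it makes sense on an affine space. It is not increased by averaging translates of $m$. It is lower semicontinuous under bounded almost everywhere convergence, as one sees by pairing $T_mf$ with a test function. We need the following form of de Leeuw's restriction theorem [L].

\begin{lemma}\label{restrict}
Let $m$ be a bounded Borel function on $V$. There is a conull Borel set $V'\subset V$ such that $\|m|_\Pi\|_{M_q}\le\|m\|_{M_q}$ for every affine subspace $\Pi$ in which $\Pi\cap V'$ is conull.
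\end{lemma}

\begin{proof}
Fix a lattice $\Lambda$, and let $m_l$ be the average of $m$ over the cosets of $p^l\Lambda$. The set $V'$ on which $m_l\to m$ is conull. By semicontinuity it suffices to prove the inequality for $m_l$.

Write $V=W\oplus W'$ and $\Pi=W+w_0'$. Then $m_l(w,w')=m_l(w,w_0')$ for all $w$ and all $w'$ in a neighborhood of $w_0'$. Apply $T_{m_l}$ to $f\otimes f'$, where the Fourier transform of $f'\neq0$ is supported in this neighborhood. The result is $(T_{m_l|_\Pi}f)\otimes f'$, which gives the inequality.
\end{proof}

\subsection{A Kakeya set}
Let $\mathscr L_n$ be the additive group of maps $g:\bZ/p^n\to\bZ/p^n$ which preserve congruence modulo $p^l$ for every $l\le n$.

\begin{lemma}[cf.\ {[C]}]\label{kakeya}
There are numbers $\delta_n\to0$ and maps $g_n\in\mathscr L_n$ such that the average over $z\in\bZ/p^n$ of
$\#\{sz-g_n(s)\mid s\in\bZ/p^n\}$ is at most $\delta_np^n$.
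\end{lemma}

\begin{proof}
Choose $g$ uniformly in $\mathscr L_n$, and fix $z,w\in\bZ/p^n$. The map $h(s)=sz-g(s)$ is again uniform in $\mathscr L_n$. The digit of $p^l$ in $h(s)$ is a function of $s$ modulo $p^{l+1}$, and all these digits are independent and uniform.

Consider the classes $s$ modulo $p^l$ with $h(s)\equiv w$ modulo $p^l$. Each has $p$ lifts modulo $p^{l+1}$, and each lift independently satisfies the next congruence with probability $1/p$. Hence the probability $\delta_n$ that $w$ is a value of $h$ satisfies
\[
\delta_0=1,\qquad\delta_{n+1}=1-(1-\delta_n/p)^p .
\]
Since $1-(1-t/p)^p<t$ for $0<t\le1$, we have $\delta_n\to0$. The average in the statement has expectation $\delta_np^n$, so some $g$ is as required.
\end{proof}

\subsection{Parabolas}

\begin{prop}\label{parabola}
Let $1<q<2$ and $\phi\in L^\infty(\Qp)$. If $m(\xi,\eta)=\phi(\eta-\xi^2)$ is an $L^q$ multiplier on $\Qp^2$, then $\phi$ is constant almost everywhere.
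\end{prop}

\begin{proof}
Suppose not. For some $l$, the average of $\phi$ over the cosets of $p^{2l}\Zp$ is nonconstant. Average $m$ in $\eta$ and substitute $(p^l\xi,p^{2l}\eta)$ for $(\xi,\eta)$. This allows us to assume that $\phi$ is $\Zp$-invariant. Choose $b\ge1$ such that $\phi$ is nonconstant on $p^{-b}\Zp$.

Let $f$ be the characteristic function of $\Zp\times p^b\Zp$. Its Fourier transform is supported on $\Zp\times p^{-b}\Zp$, where $m=\phi(\eta)$. So
\[
T_mf(x,y)=1_{\Zp}(x)\,c(y),\qquad c(y)=p^{-b}\int_{p^{-b}\Zp}\phi(\eta)\psi(y\eta)\,d\eta .
\]
The function $c$ is $p^b\Zp$-invariant. Since $\phi$ is nonconstant on $p^{-b}\Zp/\Zp$, there is $u\in\Zp\setminus p^b\Zp$ with $c(u)\ne0$.

For $\theta,x_0\in\Qp$, the operator
\[
F(x,y)\longmapsto\psi(\theta x+\theta^2y)\,F(x+2\theta y-x_0,\,y)
\]
moves the frequency $(\xi,\eta)$ to $(\xi+\theta,\eta+2\theta\xi+\theta^2)$. This preserves $\eta-\xi^2$, so the operator commutes with $T_m$.

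Take $g_n$ from Lemma \ref{kakeya}, and represent classes modulo $p^n$ by the integers $0,\dots,p^n-1$. For each such integer $s$, consider the strip
\[
\{(x,y)\mid x\in p^{-n-b}(sy-p^bg_n(s))+\Zp\}.
\]
Let $A_s$ be its part with $y\in p^b\Zp$, and $B_s$ its part with $y\in u+p^b\Zp$. Both have measure $p^{-b}$. Applying the operators above to $f$, we get functions $f_s$ with
\[
|f_s|=1_{A_s},\qquad |T_mf_s|\ge|c(u)|\,1_{B_s}.
\]

Put $S=p^{n-b}$. Writing $y=p^bz$, Lemma \ref{kakeya} gives $\meas(\bigcup A_s)\le\delta_nS$. On the other hand, the $B_s$ are disjoint. Indeed, if $s\ne s'$ and $y\in u+p^b\Zp$, then
\[
|(s-s')y|>p^{-b}|s-s'|\ge|p^b(g_n(s)-g_n(s'))|,
\]
so $(s-s')y-p^b(g_n(s)-g_n(s'))$ has absolute value greater than $p^{-n-b}$.

By the Marcinkiewicz--Zygmund theorem, a bounded operator on $L^q$ acts with the same norm on $L^q(\ell^2)$. Together with H\"older's inequality this gives
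\[
|c(u)|^qS\le\|T_m\|_q^q\int\Big(\sum_s1_{A_s}\Big)^{q/2}\le\|T_m\|_q^q\,S^{q/2}(\delta_nS)^{1-q/2}.
\]
Letting $n\to\infty$ yields $c(u)=0$, a contradiction.
\end{proof}

\section{Invariant multipliers on a Lie algebra}\label{sec-lie}

The stabilizer in $\mathrm{GL}(V)$ of an element of $L^\infty(V)$ is closed, because the action is weak-$*$ continuous. Proposition \ref{parabola} forces the stabilizer of a multiplier to be large.

\begin{lemma}\label{square}
Let $1<q<2$, and let $N$ be an endomorphism of $V$ with $N^3=0$. If an $L^q$ multiplier $m$ is invariant under $\exp(tN)$ for all $t\in\Qp$, then it is invariant under $1+tN^2$ for all $t\in\Qp$.
\end{lemma}

\begin{proof}
We may assume $N^2\ne0$. The maps $\gamma_{a,b}=1+aN+\frac b2N^2$ are invertible, and $\gamma_{a,b}=\exp(aN)\gamma_{0,b-a^2}$. Take $V'$ from Lemma \ref{restrict}. By Fubini's theorem, almost every $v\in V$ has the following properties:
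\begin{itemize}
\item[(i)] $N^2v\ne0$, so that $Nv$ and $N^2v$ are linearly independent;
\item[(ii)] $\gamma_{a,b}v\in V'$ for almost all $(a,b)$;
\item[(iii)] $m(\gamma_{a,b}v)=m(\gamma_{0,b-a^2}v)$ for almost all $(a,b)$.
\end{itemize}
By (i) and (ii), $(a,b)\mapsto m(\gamma_{a,b}v)$ is an $L^q$ multiplier on $\Qp^2$. By (iii) and Proposition \ref{parabola}, $c\mapsto m(\gamma_{0,c}v)$ is constant almost everywhere.

So $m\circ\gamma_{0,c}=m\circ\gamma_{0,c'}$ in $L^\infty(V)$ for almost all $(c,c')$. The subgroup of those $c$ for which $\gamma_{0,c}$ fixes $m$ is therefore conull, and hence equal to $\Qp$.
\end{proof}

From now on $\fg\neq0$ is a semisimple Lie algebra over $\Qp$, of dimension $d$, all of whose simple ideals are isotropic. We identify $\fg$ with its dual by the Killing form $B$.

\begin{prop}\label{lie}
Let $1<q<2$. An $L^q$ multiplier $m$ on $\fg$ which is invariant under $\exp(\ad E)$ for every nilpotent $E\in\fg$ is constant almost everywhere.
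\end{prop}

\begin{proof}
The stabilizer $\mathscr H$ of $m$ in $\mathrm{GL}(\fg)$ is closed, so it is a $p$-adic Lie group. Let $\fs$ be a simple ideal of $\fg$. It is absolutely simple over a finite extension $F$ of $\Qp$. We claim that $\mathscr H$ contains $\mathrm{SL}_F(\fs)$, acting trivially on the other ideals.

Let $\mathfrak w$ be the $\Qp$-span of the operators $(\ad E)^2$, for $E\in\fs$ with $(\ad E)^3=0$. By Lemma \ref{square}, $\mathfrak w\subset\operatorname{Lie}\mathscr H$. It is an $F$-subspace, since the squares span $F$ over $\Qp$.

There is a nonzero $E$ of this kind. Indeed, if $\beta$ is the highest relative root, the weights of $\beta^\vee$ on $\fs$ lie in $[-2,2]$, so any element of the root space of $\beta$ will do. The conjugates of $E$ by $F$-points of the adjoint group are Zariski dense in its orbit over $\overline F$. The closure of that orbit contains the orbit $\mathscr O$ of long root vectors [CM, Theorem 4.3.3]. Hence $\mathfrak w\otimes_F\overline F$ contains $(\ad E)^2$ for every $E\in\mathscr O$.

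Let $B'$ be the Killing form of $\overline\fs=\fs\otimes_F\overline F$, and write $E\otimes E'$ for the operator $Y\mapsto B'(E',Y)E$. For $E\in\mathscr O$, the operator $(\ad E)^2$ is a nonzero multiple of $E\otimes E$. Moreover,
\[
[E\otimes E,\,E'\otimes E']=B'(E,E')\,(E\otimes E'-E'\otimes E).
\]
The variety $\mathscr O$ is irreducible and spans $\overline\fs$. So $B'(E,E')\ne0$ on a dense subset of $\mathscr O\times\mathscr O$, and these commutators span $\mathfrak{so}(\overline\fs)$. The symmetric operators of trace zero form an irreducible $\mathfrak{so}(\overline\fs)$-module, which contains $E\otimes E$. Therefore $\mathfrak w$ generates the Lie algebra $\mathfrak{sl}_F(\fs)$.

Thus $\mathscr H\cap\mathrm{SL}_F(\fs)$ is open in $\mathrm{SL}_F(\fs)$. It is unbounded, as it contains $\exp(t\ad E)$ for a rational nilpotent $E\ne0$ and all $t$. By a theorem of Tits [P], every proper open subgroup of $\mathrm{SL}_F(\fs)$ is bounded. This proves the claim.

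The product of the groups $\mathrm{SL}_F(\fs)$ over all simple ideals has a conull orbit in $\fg$. So $m$ is constant almost everywhere.
\end{proof}

\section{A key proposition}\label{sec-key}

\subsection{Assumptions}\label{assume}
Let $G$ be a second countable $p$-adic Lie group with Lie algebra $\fg$, such that $\Ad(G)$ contains $\exp(\ad E)$ for every nilpotent $E$. It is unimodular, because $\Ad(G)$ preserves $B$.

Fix a sufficiently small lattice $\Lambda\subset\fg$ with $[\Lambda,\Lambda]\subset p^2\Lambda$, and set
\begin{equation}\label{Kn}
K_n:=\exp(p^n\Lambda),\qquad n\ge0 .
\end{equation}
We use these standard consequences of the Campbell--Hausdorff formula [DDMS]:
\begin{itemize}
\item $K_n$ is a compact open subgroup, normal in $K_0$;
\item $\exp(Y+p^n\Lambda)=\exp(Y)K_n$ for $Y\in\Lambda$;
\item $\exp$ induces a group isomorphism $p^n\Lambda/p^{n'}\Lambda\to K_n/K_{n'}$ for $n\le n'\le2n$.
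\end{itemize}

Call a bounded operator $T$ on $L^2(G)$ \emph{central} if it commutes with left and right translations. For a compact open subgroup $K$, the function $T1_K$ is then bi-$K$-invariant. We put
\begin{equation}\label{kappa}
\kappa_T(gK):=(T1_K)(g),\qquad a_n(T):=\kappa_T(K_n).
\end{equation}
Since $T$ commutes with right translations, $\kappa_T$ extends to a finitely additive function on the compact open subsets of $G$. It is invariant under conjugation, and $|\kappa_T(gK)|\le\|T\|_2$. For a right $K$-invariant test function $f$,
\begin{equation}\label{conv}
Tf(g)=\sum_{y\in G/K}f(y)\,\kappa_T(y^{-1}gK).
\end{equation}

\subsection{Cosets near the identity}
Let $T^0$ be the compression of $T$ to functions on $K_0$.

\begin{prop}\label{key}
Let $1<q<2$, $j\ge1$ and $\epsilon>0$. For all sufficiently large $n$, every central $T$ with $\|T\|_2\le1$ and $\|T^0\|_q\le1$ satisfies
\[
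|\kappa_T(gK_n)|<\epsilon\qquad\text{for all }g\in K_{n-j}\setminus K_n .
\]
\end{prop}

\begin{proof}
Suppose not. Since $p^{-j}\Lambda/\Lambda$ is finite, there are $Y_0\in p^{-j}\Lambda\setminus\Lambda$, an infinite set of integers $n$, and operators $T_n$ as in the statement, such that $|\kappa_{T_n}(\exp(p^nY_0)K_n)|\ge\epsilon$.

For a compact open set $U\subset\fg$ and large $n$, put
\[
\lambda_n(U):=\kappa_{T_n}(\exp(p^nU)).
\]
This has absolute value at most $1$ when $U$ is a coset of some $p^i\Lambda$. There are countably many such cosets. Along a subsequence, $\lambda_n(U)$ therefore converges for every $U$, and the limit is a distribution $\lambda$ on $\fg$. It satisfies $|\lambda(Y_0+\Lambda)|\ge\epsilon$. It is $\Ad(G)$-invariant, because $\exp(p^n\Ad(g)U)=g\exp(p^nU)g^{-1}$ for fixed $g$ and $U$ and large $n$.

Fix $i\ge0$. For $n\ge3i$, the map $Y\mapsto\exp(p^nY)$ is a group isomorphism
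\[
p^{-i}\Lambda/p^i\Lambda\longrightarrow K_{n-i}/K_{n+i}.
\]
By \eqref{conv}, it identifies convolution by $\lambda_n$ on the first group with the compression of $T_n$ to functions on the second. So this convolution has norm at most $1$ on $\ell^2$ and on $\ell^q$, and the same holds for $\lambda$.

As $i$ is arbitrary, convolution by $\lambda$ is bounded on $L^2(\fg)$ and on $L^q(\fg)$. Hence the Fourier transform of $\lambda$ is an invariant $L^q$ multiplier. By Proposition \ref{lie} it is constant, so $\lambda$ is supported at $0$. This contradicts $\lambda(Y_0+\Lambda)\neq0$.
\end{proof}

\subsection{The remaining cosets}
The group $K_0$ acts on $G/K_n$ by conjugation.

\begin{lemma}\label{orbit}
Suppose $\Ad$ is injective on $G$. For every positive integer $M$ there is $j$ such that, for $n\ge j$, the orbit of $gK_n$ has at least $M$ elements whenever $g\notin K_{n-j}$.
\end{lemma}

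\begin{proof}
Let $p^i$ be the exact power of $p$ dividing $M!$. Choose $c\ge2$ such that $[Z,\Lambda]\subset\Lambda$ implies $Z\in p^{-c}\Lambda$, and put $j=i+c$.

Suppose the stabilizer of $gK_n$ has index less than $M$ in $K_0$. It contains the $M!$-th power of every element, hence contains $K_i$. So for $Y\in p^i\Lambda$ we have $g^{-1}\exp(Y)g=\exp(Y')$ with $Y'\in Y+p^n\Lambda$. Raising both sides to a large power of $p$ shows $Y'=\Ad(g^{-1})Y$. Thus
\[
(\Ad(g^{-1})-1)\Lambda\subset p^{n-i}\Lambda .
\]
The logarithm of $\Ad(g^{-1})$ is then a derivation carrying $\Lambda$ into $p^{n-i}\Lambda$. Since $\fg$ is semisimple, it equals $\ad Z$ with $Z\in p^{n-j}\Lambda$. By injectivity, $g^{-1}=\exp Z\in K_{n-j}$.
\end{proof}

\section{Rigidity and mean convergence}\label{sec-main}

\subsection{Central operators are asymptotically scalar}
In this subsection $G$ is as in \S\ref{assume}, $\Ad$ is injective, and $q\in[1,\infty)$ is different from $2$.

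\begin{thm}\label{rigid}
There is a sequence $\varepsilon_n\to0$ such that every central $T$ with $\|T\|_q<\infty$ satisfies
\[
\|T1_{K_n}-a_n(T)1_{K_n}\|_2\le\varepsilon_n\max(\|T\|_2,\|T\|_q)\,\|1_{K_n}\|_2 .
\]
\end{thm}

By the Plancherel formula, this is the inequality \eqref{variance}.

\begin{proof}
Normalize the maximum to be $1$. We have $(T^*1_{K_n})(g)=\overline{(T1_{K_n})(g^{-1})}$, so the left side is the same for $T$ and $T^*$. By duality we may assume $q<2$, and by interpolation that $q>1$.

Applying $T$ to $1_{K_n}$ gives
\begin{equation}\label{lq}
\sum_{g\in G/K_n}|\kappa_T(gK_n)|^q\le1 .
\end{equation}
Given $\epsilon>0$, choose $M>\epsilon^{-q}$ and take $j$ from Lemma \ref{orbit}. As $\kappa_T$ is conjugation invariant, \eqref{lq} gives $|\kappa_T(gK_n)|<\epsilon$ for $g\notin K_{n-j}$. Proposition \ref{key} gives the same bound on $K_{n-j}\setminus K_n$, for $n$ beyond a threshold independent of $T$. Using \eqref{lq} again,
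\[
\sum_{gK_n\ne K_n}|\kappa_T(gK_n)|^2\le\epsilon^{2-q}.
\]
The left side equals $\|T1_{K_n}-a_n(T)1_{K_n}\|_2^2/\|1_{K_n}\|_2^2$.
\end{proof}

For a character $\chi$ of a compact open subgroup $J$, let $e_\chi$ be the idempotent $\overline\chi/\meas(J)$, extended by zero. Let $e_n$ be the idempotent of the trivial character of $K_n$. If $P$ is a central orthogonal projection, then
\begin{equation}\label{an}
a_n(P)=\|Pe_n\|_2^2/\|e_n\|_2^2\ \in[0,1].
\end{equation}

\begin{cor}\label{zeroone}
For every $A\ge1$ there is $n_0$ with the following property. If $P$ is a central orthogonal projection and $\|P\|_q\le A$, then $a_n(P)$ tends to $1$ when $a_{n_0}(P)\ge\frac12$, and tends to $0$ otherwise.
\end{cor}

\begin{proof}
Write $a_n=a_n(P)$. Theorem \ref{rigid} says $a_n(1-a_n)\le A^2\varepsilon_n^2$. Choose $n_0$ so that $A^2\varepsilon_n^2<p^{-d}/4$ for $n\ge n_0$.

Since $Pe_n=e_n\star Pe_{n+1}$ and $\|e_{n+1}\|_2^2=p^d\|e_n\|_2^2$, we have $a_{n+1}\ge p^{-d}a_n$. If $n\ge n_0$ and $a_n\ge\frac12>a_{n+1}$, it follows that $a_{n+1}(1-a_{n+1})\ge p^{-d}/4$, which is impossible. So $a_{n_0}\ge\frac12$ implies $a_n\ge\frac12$ for all $n\geq n_0$, and then $a_n\to1$. The other case follows in the same way from $1-a_{n+1}\ge p^{-d}(1-a_n)$.
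\end{proof}

\subsection{Reductive groups}\label{reduce}
We return to $\Gk=\mG(k)$, and suppose it is not compact modulo its center. Let $\fg$ be the sum of the isotropic simple ideals of its Lie algebra, viewed over $\Qp$. Let $\Gk^0$ be the intersection of the kernels of the unramified characters. This is an open subgroup with compact center, and it contains all unipotent elements.

The kernel $C$ of the action of $\Gk^0$ on $\fg$ is compact. Indeed, modulo a compact central subgroup it is an open subgroup of the product of the anisotropic factors of the adjoint group. The group
\[
G:=\Gk^0/C
\]
satisfies \S\ref{assume}, and $\Ad$ is injective on it.

Bernstein components are stable under unramified twists. So the distribution $P_\Sigma$ is unchanged by multiplication by unramified characters, and is supported on $\Gk^0$. Its action on $C$-invariant functions on $\Gk^0$ is therefore a central orthogonal projection on $L^2(G)$, with $L^q$ norm at most $\|P_\Sigma\|_q$.

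Since the projectors preserve test functions, $P_\Sigma\star f$ is defined as a distribution for every $f\in L^q(\Gk)$. Condition \eqref{mean} includes the requirement that these distributions lie in $L^q(\Gk)$.

\begin{thm}\label{mainthm}
Let $\mG$ be a connected reductive group over a finite extension $k$ of $\Qp$, let $\Gk=\mG(k)$, and let $1\le q<\infty$.
\begin{itemize}
\item[(i)] Suppose $q\ne2$ and $\Gk$ is not compact modulo its center. For every $A\ge1$ there is a finite set $\Sigma_A$ of components such that $\|P_\Sigma\|_q>A$ for every finite $\Sigma\supset\Sigma_A$.
\item[(ii)] A sequence of finite sets satisfying \eqref{mean} exists if and only if $q=2$ or $\Gk$ is compact modulo its center.
\end{itemize}
\end{thm}

\begin{proof}
To prove (i), take $n_0$ from Corollary \ref{zeroone}, and let $\widetilde K_n$ be the preimage of $K_n$ in $\Gk^0$. Let $\Sigma_A$ be the set of components containing a representation with a nonzero $\widetilde K_{n_0}$-fixed vector. It is finite [BD].

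Suppose $\Sigma\supset\Sigma_A$ is finite and $\|P_\Sigma\|_q\le A$. Then $P_\Sigma$ fixes the characteristic function of $\widetilde K_{n_0}$, so $a_{n_0}(P_\Sigma)=1$. By Corollary \ref{zeroone}, $a_n(P_\Sigma)\to1$. But $P_\Sigma$ is a locally integrable function [MT], and $a_n(P_\Sigma)$ is its integral over $\widetilde K_n$. These groups decrease to $C$, which has measure zero. So $a_n(P_\Sigma)\to0$, a contradiction.

We turn to (ii). If \eqref{mean} holds, the closed graph and uniform boundedness theorems give $\sup_i\|P_{\Sigma_i}\|_q<\infty$. Applying \eqref{mean} to a nonzero test function in a given component shows that this component lies in $\Sigma_i$ for large $i$. Necessity now follows from (i).

For $q=2$, any increasing exhaustion works. If $\Gk$ is compact modulo its center, the identity has a neighborhood basis of compact open normal subgroups $J_i$. Averaging over $J_i$ is the projector of a finite set of components, and these averages converge to the identity on $L^q(\Gk)$.
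\end{proof}

\section{The cuspidal and discrete spectra}\label{sec-cusp}

In this section $\mG$ is semisimple and $\Gk$ is noncompact. Then $\Gk^0=\Gk$, and we take $G=\Gk/C$ as in \S\ref{reduce}. Let $P^{\rm cusp}$ and $P^{\rm disc}$ be the orthogonal projections onto the closed spans of the matrix coefficients of the supercuspidal and the square integrable representations. Fix a central orthogonal projection $P$ on $L^2(\Gk)$ with $P^{\rm cusp}\le P\le P^{\rm disc}$, and use the same letter for its restriction to $L^2(G)$.

Let $\Lambda^*$ be the lattice dual to $\Lambda$. For $0\le j\le n/2$, the characters of $K_{n-j}/K_n$ are
\begin{equation}\label{chi}
\chi_X(\exp Y)=\psi(p^{-n}B(X,Y)),\qquad X\in\Lambda^*/p^j\Lambda^* .
\end{equation}
We have $e_n=\sum_Xe_{\chi_X}$, and the functions $Pe_{\chi_X}$ are orthogonal. Therefore
\begin{equation}\label{average}
a_n(P)\ \text{ is the average over $X$ of }\ \|Pe_{\chi_X}\|_2^2/\|e_{\chi_X}\|_2^2 .
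\end{equation}

\subsection{Cuspidal characters}
For the lower bound we use characters which are nontrivial on every unipotent radical. Compare the cuspidal characters of Moy--Prasad quotients in [MS], and the construction of cusp forms in [BP].

\begin{lemma}\label{lower}
$\liminf_n a_n(P)>0$.
\end{lemma}

\begin{proof}
Let $X\in\Lambda^*$ be a regular element in the Lie algebra of an anisotropic maximal torus. Such tori exist [PR, Theorem 6.21]. Then $X$ lies in no proper parabolic subalgebra. The union of these subalgebras is closed, since flag varieties are compact. Choose $j$ such that $X+p^j\Lambda^*$ misses it, and let $n\ge2j$.

Let $\fp$ be a proper parabolic subalgebra with nilradical $\fn$. If $\chi_X$ were trivial on $\exp(p^{n-j}\Lambda\cap\fn)$, then $X$ would lie in $p^j\Lambda^*+\fn^\perp=p^j\Lambda^*+\fp$. So it is nontrivial there.

Hence a $\chi_X$-eigenvector in a smooth representation has zero image in the Jacquet module of every proper parabolic subgroup. The same then holds for its translates. So every irreducible representation containing $\chi_X$ is supercuspidal, and $Pe_{\chi_X}=e_{\chi_X}$. By \eqref{average}, $a_n(P)\ge p^{-jd}$.
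\end{proof}

\subsection{Characters from a Levi subalgebra}
For the upper bound we use an exchange of root groups, of the kind found in [MW].

\begin{lemma}\label{upper}
$\limsup_l a_{2l}(P)<1$.
\end{lemma}

\begin{proof}
An $\mathfrak{sl}_2$-triple gives a grading of $\fg$. Write $\fg=\fn^-\oplus\fm\oplus\fn^+$ for its negative, zero and positive parts, and $Y=Y^-+Y^0+Y^+$ accordingly. Since $\mathrm{SL}_2(\Qp)$ is generated by unipotents, there is $t\in G$ which acts by $p^i$ in degree $i$.

Choose $X\in\fm\cap\Lambda^*$ with $\ad X$ invertible on $\fn^\pm$, and put $\omega(Y,Z)=B(X,[Y,Z])$. This form pairs $\fn^-$ and $\fn^+$ perfectly. It vanishes on $\fm\times\fn^\pm$, on $\fn^+\times\fn^+$ and on $\fn^-\times\fn^-$. Choose lattices as follows:
\begin{itemize}
\item $L^+\subset\fn^+$ is graded;
\item $L^-\subset\fn^-$ is the $\omega$-dual of $L^+$;
\item $L^0\subset\fm$ satisfies $\omega(L^0,L^0)\subset2\Zp$.
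\end{itemize}
The same lattices serve for all $X$ in a compact open subset $\mathscr X$ of $\fm\cap\Lambda^*$. Let $L$ be their sum. Below, $l$ is sufficiently large, uniformly for $X\in\mathscr X$.

\smallskip
\noindent\emph{Step 1: a character.}
The set $H=\exp(p^lL)$ is a group. It is the product of its subgroups $H^+$, $H^0$, $H^-$, where $H^\bullet=\exp(p^lL^\bullet)$. Define
\[
\widetilde\chi(\exp p^lY)=\psi\big(p^{-l}B(X,Y)-\tfrac12\omega(Y^-,Y^+)\big),\qquad Y\in L .
\]
The Campbell--Hausdorff formula gives
\[
\exp(p^lY)\exp(p^lZ)=\exp p^l\big(Y+Z+\tfrac12p^l[Y,Z]+O(p^{2l})\big).
\]
Here $O(p^i)$ denotes $p^i$ times a quantity bounded independently of $l$. So the argument of $\psi$ fails to be additive by
\[
\tfrac12\omega(Y^0,Z^0)+\omega(Y^+,Z^-)+O(p^l)\ \in\ \Zp .
\]
Thus $\widetilde\chi$ is a character of $H$. It is trivial on $H^\pm$.

\smallskip
\noindent\emph{Step 2: no irreducible square integrable representation contains $\widetilde\chi$.}
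Suppose $v$ is a unit $\widetilde\chi$-eigenvector in such a representation. Let $e$ be the projection onto the $\widetilde\chi$-eigenspace. For a compact group $U$, let $e_U$ be the projection onto its fixed vectors.

Put $U=t^{-1}H^+t$. It contains $H^+$ with index $D=[\Ad(t^{-1})L^+:L^+]>1$. For $y=\exp(p^lY)\in U$ and $z=\exp(p^lZ)\in H^-$, we have
\[
y^{-1}zy=\exp p^l\big(Z+p^l[Z,Y]+O(p^{2l})\big)\in H .
\]
So $z$ acts on $yv$ by $\psi(\omega(Z,Y))$. By the duality of $L^-$ and $L^+$, distinct cosets $yH^+$ give distinct characters of $H^-$. The $D$ vectors $yv$ are therefore orthogonal, and $\|e_Uv\|^2=D^{-1}$.

The element $t$ centralizes $H^0$, and $t^{-1}H^-t\subset H^-$. Hence $et^iv=e_{H^+}t^iv$ for $i\ge0$. In particular $etv=te_Uv$, so $et$ multiplies norms on the eigenspace by $D^{-1/2}$. Also $e_{H^+}te_{H^+}=e_{H^+}t$, because $tH^+t^{-1}\subset H^+$. It follows that $et^iv=(et)^iv$.

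The function $g\mapsto\|egv\|^2$ thus equals $D^{-i}$ on $Ht^iH$. These double cosets are disjoint, and $Ht^iH$ has measure at least $D^i\meas(H)$. So the function is not integrable. But the eigenspace is finite dimensional, so the function is a finite sum of squared absolute values of matrix coefficients. This is a contradiction. Consequently $Pe_{\widetilde\chi}=0$.

\smallskip
\noindent\emph{Step 3: counting.}
Fix $c\ge0$ with $p^c\Lambda\subset2L$. The restriction of $\widetilde\chi$ to $K_{l+c}$ is the character $\chi_X$ of \eqref{chi}, with $n=2l$ and $j=l-c$. By Step 2, $e_{\widetilde\chi}\star(1-P)e_{\chi_X}=e_{\widetilde\chi}$. Hence
\[
\|(1-P)e_{\chi_X}\|_2^2\ \ge\ \|e_{\widetilde\chi}\|_2^2\ =\ [L:p^c\Lambda]^{-1}\|e_{\chi_X}\|_2^2 .
\]
By conjugation, the resulting lower bound holds for all $X\in\Ad(K_0)\mathscr X$. This subset of $\Lambda^*$ has interior points, since $[\fg,X]+\fm=\fg$. By \eqref{average},
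\[
1-a_{2l}(P)\ \ge\ \frac{\meas(\Ad(K_0)\mathscr X)}{\meas(\Lambda^*)\,[L:p^c\Lambda]}\ >\ 0
\]
for all large $l$.
\end{proof}

\begin{thm}\label{cusp}
Let $\mG$ be semisimple with $\Gk$ noncompact, and let $1\le q<\infty$, $q\ne2$. No central orthogonal projection $P$ with $P^{\rm cusp}\le P\le P^{\rm disc}$ is bounded on $L^q(\Gk)$.
\end{thm}

\begin{proof}
By Lemmas \ref{lower} and \ref{upper}, $a_n(P)$ tends neither to $0$ nor to $1$. Apply Corollary \ref{zeroone}.
\end{proof}

\section{Pointwise divergence for split groups}\label{sec-split}

Suppose $\mG$ is split, semisimple and nontrivial. Then $G=\Gk$ satisfies \S\ref{assume}. Let $x$ be a hyperspecial vertex, and let $\Lambda$ be the corresponding Chevalley lattice multiplied by a large power of $p$. Then $K_n$ is a principal congruence subgroup $\Gk_{x,r_n}$, where the $r_n$ are increasing positive integers.

Since $P_{\le r}$ is locally integrable, its compression $P_{\le r}^0$ is bounded on every $L^q(K_0)$.

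\begin{thm}\label{pointwise}
Let $1\le q<2$. There is $f\in L^q(\Gk)$, supported on $K_0$, such that
\[
\limsup_{r\to\infty}|P_{\le r}\star f(g)|=\infty\qquad\text{for almost all }g\in K_0 .
\]
\end{thm}

\begin{proof}
Put $T_n=P_{\le r_n-1}$. The filtration at $x$ jumps only at integers, so an irreducible representation with a nonzero $K_n$-fixed vector has depth at most $r_n-1$. Thus $a_n(T_n)=1$.

The characters of $\Gk_{x,r_n}/\Gk_{x,r_n^+}$ are the rational points of the coadjoint representation over the residue field. Take a nonzero one, $\chi$, of weight zero for a split maximal torus. A vector fixed by a maximal torus has closed orbit, so $\chi$ is semistable, and hence is an unrefined minimal $K$-type. By [MP, \S4 and Theorem 5.2], every irreducible representation containing $\chi$ has depth $r_n$. So $T_ne_\chi=0$. As $\chi$ is one of the $p^d$ characters of $K_n/K_{n+1}$, we get $a_{n+1}(T_n)\le1-p^{-d}$.

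By additivity of $\kappa_{T_n}$, some $g\in K_n\setminus K_{n+1}$ has $|\kappa_{T_n}(gK_{n+1})|\ge p^{-2d}$. Proposition \ref{key}, with $j=1$, now shows
\begin{equation}\label{unbounded}
\sup_n\|T_n^0\|_{q_1}=\infty\qquad\text{for every }1<q_1<2 .
\end{equation}

We use Stein's theorem [S]. It concerns a sequence of bounded translation invariant operators on $L^q$ of a compact group, with $1\le q\le2$. If, for every $f$, the sequence of images is pointwise bounded on a set of positive measure, then the maximal operator is of weak type $(q,q)$.

If the theorem were false, this would apply to the $T_n^0$. Interpolation with $\|T_n^0\|_2\le1$ would then contradict \eqref{unbounded} for $q<q_1<2$.
\end{proof}

\noindent{\sc Remarks.} (i) We do not know whether $P_{\le r}\star f\to f$ almost everywhere for every $f\in L^2(\Gk)$.

\noindent(ii) The compactness argument in Proposition \ref{key} gives no rate for $\varepsilon_n$. Our proofs also use characteristic zero, and we make no claim for local function fields.

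\section{Index of notation}

\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$a_n(T)$, $\kappa_T$ & \eqref{kappa} & $K_n$, $\Lambda$ & \eqref{Kn}\\
$B$, $d$, $\fg$ & \S\ref{sec-lie} & $\|m\|_{M_q}$, $T_m$, $\psi$ & \S\ref{sec-par}\\
$C$, $\Gk^0$ & \S\ref{reduce} & $T^0$ & \S\ref{sec-key}\\
$e_n$, $e_\chi$ & before \eqref{an} & $\chi_X$ & \eqref{chi}
\end{tabular}
\end{center}

\end{document}
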